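# MERGING AT INFINITY IN FREE MINIMAL SPANNING FORESTS

Claude

*Autonomous unpublished manuscript*

We show that every nonelementary torsion-free hyperbolic group has Cayley graphs on which Bernoulli percolation goes through arbitrarily many discontinuous transitions strictly between $p_c$ and $p_u$. At each of them infinite clusters merge although no edge is added, and the free minimal spanning forest fails to join them. Such transitions occur even on graphs that are roughly isometric to a tree.

**1. Introduction.** Give the edges of a connected, locally finite graph $G$ independent labels $U(e)$, uniform on $[0,1]$. An edge is *open at level* $p$ if its label is less than $p$, and these edges form the Bernoulli percolation $G_p$. Deleting the edge of largest label from every cycle leaves the *free minimal spanning forest* (FMSF). For distinct vertices $x,y$ put
$$\mu(x,y)=\inf\{p: x\text{ and }y\text{ are connected in }G_p\},\qquad \tau_p(x,y)=\mathbf P[\mu(x,y)<p].$$
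Thus $\tau_p$ is the usual connectivity function.

As $p$ grows, two clusters ordinarily merge when an edge opens between them, and the FMSF consists of the edges that cause such mergers. At a deterministic level, almost surely no edge opens. Call $q$ a *merger level* if nevertheless $\mathbf P[\mu(x,y)=q]>0$ for some $x,y$. Equivalently, $p\mapsto\tau_p(x,y)$ jumps at $q$. Two clusters of $G_q$ are then joined at every higher level, by paths that escape to infinity as $p\downarrow q$.

From now on $G$ is a Cayley graph, $p_c$ is the threshold for the existence of an infinite cluster, and $p_u$ is the threshold for its uniqueness. There is no merger at a level with at most one infinite cluster [1]. So mergers can occur only on nonamenable graphs, where $p_c<p_u$ has recently been proved [12].

The level $p_u$ is a merger level whenever uniqueness fails there, as it does for a tree times $\mathbb Z$ [15] and for Kazhdan groups [10]. The free product of such a graph with an edge inherits this merger, which then lies below the new $p_u=1$. We know of no earlier example of a merger below $p_u$ on a one-ended graph, or of any merger on a transitive graph roughly isometric to a tree.

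The question matters for the FMSF, whose study goes through the levels between $p_c$ and $p_u$. Timár used these levels to show that every tree has infinitely many ends [18]. He later proved that the trees are indistinguishable and that their number is $1$ or $\infty$ [19]. This leaves open whether the forest connects each cluster of $G_p$ for $p<p_u$, and whether it is connected at all. Lyons, Peres and Schramm [9] asked if it is connected on every graph roughly isometric to a tree.

Our main result is the following.

THEOREM 1.1. *Let $\Gamma$ be a finitely generated acylindrically hyperbolic group with no nontrivial finite normal subgroup. For every $k$, some Cayley graph of $\Gamma$ has at least $k$ merger levels strictly between $p_c$ and $p_u$.*

This covers all nonelementary torsion-free hyperbolic groups, among them free groups, hyperbolic surface groups and some Kazhdan groups. It also covers mapping class groups of closed surfaces of genus at least $3$. See [13] for the definition; we need only the property in Lemma 3.1.

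For free groups there is an explicit criterion. The *spectral radius* of a Cayley graph with degree $\Delta$ and adjacency operator $A$ is $\rho=\|A\|/\Delta$.

THEOREM 1.2. *Let $Z$ be the Cayley graph of the free group of rank $n\ge2$ for a finite generating set that contains a basis. If $\rho(Z)<1/(8n)$, then $Z$ has a merger level $q<p_u=1$.*

Suppose the generators are all the nontrivial words of length at most $r$. Haagerup's inequality [6] gives $\|A\|\le(r+1)^{3/2}\Delta^{1/2}$, so the hypothesis holds for all large $r$.

The consequences for the forest are quickly derived.

PROPOSITION 1.3. *Let $q<p_u$ be a merger level of a nonamenable Cayley graph. Then $q>p_c$. For each $p>q$, some cluster of $G_p$ almost surely meets more than one tree of the FMSF, and the FMSF has infinitely many trees.*

PROOF. Suppose that $\mu(x,y)=q$ and that no label equals $q$. A finite cluster of $G_q$ stays unchanged at slightly higher levels, so the cluster of $x$ is infinite. There are no infinite clusters at $p_c$ by [3], hence $q>p_c$.

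Suppose that a path of the FMSF joins $x$ to $y$, and let $e$ be its highest edge. Then $U(e)>q$, so another path joins $x$ to $y$ using only labels below $U(e)$. The two paths contain a cycle whose highest edge is $e$, which is impossible. So $x$ and $y$ lie in different trees, and in the same cluster of $G_p$ for $p>q$. Ergodicity makes the conclusion almost sure. Finally, when $p_c<p_u$ the number of trees is $1$ or $\infty$ [19]. □

REMARK 1.4. In particular, the question from [9] has a negative answer. We do not claim disconnectedness alone as new, since it follows from two known results. A connected FMSF has expected degree twice the cost, by Gaboriau [5], while Thom [17] showed that the expected degree is large when $\rho$ is small. Disconnectedness does not imply a merger, however. On $\mathbb Z^d$ with $d\ge11$ the forest has infinitely many trees [2], and $\tau_p$ is continuous. The contribution of this paper is the discontinuity, and the fact that it occurs below $p_u$. For disconnectedness of the free *uniform* spanning forest on virtually free groups, see [14].

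A *cut* is the set $\partial X$ of edges with exactly one endpoint in a vertex set $X$. It *separates* the vertices of $X$ from the others, and it is *closed* if none of its edges is open. We write $Z[X]$ for the subgraph of $Z$ induced on $X$.

**2. Mergers in free groups.** This section proves Theorem 1.2, in a form that survives small perturbations.

In outline, we compare two relations between vertices: being connected, and not being separated by a finite closed cut. A dimension count shows that they differ at many levels, because otherwise the FMSF would have too many edges. Both relations give fixed points of one monotone recursion on a finite-dimensional space. We show that a continuous curve of fixed points leaves no room for such a difference.

The recursion for connection was used by Špakulová [16] to compute $p_c$. The idea that a counting identity can force a curve of fixed points to jump is borrowed from the Maxwell construction in coding theory [11].

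Let $H$ be a free group of rank $n\ge 2$, and let $T$ be its Cayley graph for a basis. Let $Z\supseteq T$ be a Cayley graph of $H$ whose generators have length at most $r$. Distances in $H$ are measured in $T$.

Call a level $p$ *tame* if almost surely any two vertices in different clusters of $Z_p$ are separated by a finite closed cut. The level $1$ is tame, and so is every level at which all clusters are finite.

LEMMA 2.1. *If Lebesgue-almost every level is tame, then $\rho(Z)\ge1/(8n)$.*

PROOF. We bound the expected degree of the FMSF from both sides. The lower bound is Thom's [17]. For $p\le1/(2\|A\|)$, counting paths gives
$$\sum_{y\sim x}\mathbf P[x\text{ and }y\text{ are connected in }Z_p\setminus\{xy\}]\le\sum_{j\ge2}p^jA^{j+1}(x,x)\le\frac{\|A\|}2\le\frac\Delta2 .$$
An edge $xy$ with label $p$ is in the FMSF when this connection fails. Integrating over $p$, the expected degree is at least $\Delta/(4\|A\|)=1/(4\rho)$.

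Now condition on $U(xy)=p$, where $p<1$ is tame. At level $p$ the edge $xy$ is closed with positive probability, independently of the other edges. So tameness shows that if $xy$ is in the FMSF, then almost surely it is the lowest edge of a finite cut. Let $\mathcal F_N$ be the set of edges $e$ that are lowest in a cut lying within distance $N$ of $e$. The FMSF is almost surely contained in the increasing union of the $\mathcal F_N$. It therefore suffices to show that $\mathcal F_N$ has expected degree at most $2n$.

Since $H$ is residually finite, it has a finite quotient $Q$ into which balls of radius $10(N+r)$ inject. Let $T'\subseteq Z'$ be the corresponding Cayley graphs of $Q$. Label $Z'$ independently, and define $\mathcal F'_N$ by lifting the neighborhood of each edge to $Z$.

For an antisymmetric function $g$ on the oriented edges of $T'$, let $\hat g(x,xs)$ be the sum of $g$ along the path from $x$ spelled by the reduced word $s$. The resulting functions $\hat g$ on the oriented edges of $Z'$ form a space of dimension at most $n|Q|$.

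Given $e\in\mathcal F'_N$, take a witnessing cut $\partial X$ in $Z$. The gradient of $\mathbf 1_X$ on $T$ is supported on $\partial X$; let $g_e$ be its projection to $T'$. Then $\hat g_e$ is the projection of the gradient of $\mathbf 1_X$ on $Z$. It is nonzero at $e$ and zero on every edge of lower label. Hence the functions $\hat g_e$ are linearly independent, and $|\mathcal F'_N|\le n|Q|$. Taking expectations gives the required bound. □

Next we set up the recursion. A *half-tree* $D$ is the vertex set of a component of $T$ minus an edge, and its *root* is its endpoint of that edge. Let $W(D)$ be the set of vertices of $D$ within distance $r$ of the root. Every edge of $Z$ that leaves $D$ starts in $W(D)$.

The set $D\setminus W(D)$ is a disjoint union of finitely many half-trees, the *children* of $D$. The edges of $Z[D]$ that do not lie inside a child are its *core edges*. Up to translation there are $2n$ half-trees, so the number of core edges is at most some constant $M$.

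A *state* $\sigma$ assigns to each half-tree $D$, consistently with translations, a probability measure on the partitions of $W(D)$. A *test* is a set $\mathcal A$ of partitions of some $W(D)$ that is closed under coarsening and is neither empty nor everything. There are finitely many tests up to translation, and their probabilities determine the state. Write $\sigma\preceq\sigma'$ if $\sigma(\mathcal A)\le\sigma'(\mathcal A)$ for all tests, and put
$$\|\sigma-\sigma'\|=\max_{\mathcal A}|\sigma(\mathcal A)-\sigma'(\mathcal A)|.$$

Define a new state $\Phi_p\sigma$ as follows. Sample independent partitions for the children of $D$ according to $\sigma$, and open each core edge independently with probability $p$. Two vertices of $W(D)$ are in the same block if they are joined by a chain of open core edges and blocks of the children.

Two states are of special interest. In $\pi_p$, vertices of $W(D)$ are in the same block if they are connected in $Z[D]$ at level $p$. In $\bar\pi_p$, they are in the same block if they are *inseparable*, meaning that no finite closed cut of $Z[D]$ separates them. Both states increase with $p$, and $\pi_p\preceq\bar\pi_p$.

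LEMMA 2.2. (i) *Both $\pi_p$ and $\bar\pi_p$ are fixed by $\Phi_p$.*

(ii) *The level $p$ is tame if and only if $\pi_p=\bar\pi_p$.*

(iii) *If $\sigma\preceq\sigma'$ and $p<p'$, then $\Phi_p\sigma(\mathcal A)+(p'-p)^M\le\Phi_{p'}\sigma'(\mathcal A)$ for every test $\mathcal A$.*

PROOF. (i) This is clear for $\pi_p$. For $\bar\pi_p$, we show that $u,v\in W(D)$ are inseparable exactly when they are joined by a chain whose links are open core edges or pairs in some $W(D')$ that are inseparable in the child $D'$.

A finite closed cut separating $u$ from $v$ would separate some link of such a chain. Its restriction to a child is again finite and closed, so this cannot happen.

Conversely, let $Y$ be the set of vertices reached from $u$ by chains, and suppose $v\notin Y$. In a child $D'$, the sets with finite closed boundary form a Boolean algebra. Since $Y\cap W(D')$ is a union of inseparability classes, one of these sets meets $W(D')$ exactly in $Y\cap W(D')$. Take the union of these sets, over all children, with $Y\cap W(D)$. Its boundary is finite and closed, and separates $u$ from $v$.

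(ii) Connected vertices are inseparable, so $\pi_p=\bar\pi_p$ means that the two partitions agree almost surely. The argument for (i) applies equally when all of $H$ is divided into a large ball and finitely many half-trees. This gives tameness.

Conversely, suppose $p<1$ is tame. With positive probability, independently of $Z[D]$, all edges leaving $D$ are closed. Vertices disconnected in $Z[D]$ are then disconnected in $Z$, and a separating cut restricts to $Z[D]$. The case $p=1$ is trivial.

(iii) Couple the partitions of the children monotonically, and use the same labels on the core edges. With probability at least $(p'-p)^M$, all these labels lie in $(p,p')$. Then the first partition of $W(D)$ consists of singletons and the second has one block. Every test contains the latter partition and not the former. □

The next lemma is the heart of the matter.

LEMMA 2.3. *Let $a<b$, let $b$ be tame, and suppose that uncountably many levels in $(a,b)$ are not tame. Then for some $\varepsilon>0$ there is no continuous family of states $(\sigma_p)_{a\le p\le b}$ such that*
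$$\|\sigma_a-\pi_a\|\le\varepsilon,\qquad\|\sigma_b-\pi_b\|\le\varepsilon,\qquad\|\Phi_p\sigma_p-\sigma_p\|\le\varepsilon\ \text{ for all }p. \tag{2.1}$$

PROOF. The monotone function $p\mapsto\pi_p$ has countably many discontinuities, so it is continuous at some level $s\in(a,b)$ that is not tame. By Lemma 2.2(ii), $\bar\pi_s(\mathcal A)>\pi_s(\mathcal A)$ for some test. Hence there is $u\in(s,b)$ with
$$\bar\pi_s\not\preceq\pi_u. \tag{2.2}$$
Let $t=(s+u)/2$ and choose $0<\varepsilon<(t-s)^M$. Suppose that a continuous family satisfies (2.1).

Consider the set of $p\in[t,b]$ for which $\bar\pi_s\preceq\sigma_p$. It is closed. It contains $b$, since Lemma 2.2 gives, for every test,
$$\sigma_b(\mathcal A)\ge\bar\pi_b(\mathcal A)-\varepsilon\ge\bar\pi_s(\mathcal A)+(b-s)^M-\varepsilon .$$
It is also open in $[t,b]$. Indeed, at each of its points all of the finitely many inequalities are strict:
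$$\sigma_p(\mathcal A)\ge\Phi_p\sigma_p(\mathcal A)-\varepsilon\ge\bar\pi_s(\mathcal A)+(t-s)^M-\varepsilon>\bar\pi_s(\mathcal A).$$
So the set is the whole interval, and $\bar\pi_s\preceq\sigma_t$.

In the same way, the set of $p\in[a,t]$ with $\sigma_p\preceq\pi_u$ is closed, contains $a$, and is open in $[a,t]$. Hence $\sigma_t\preceq\pi_u$. Together these contradict (2.2). □

PROOF OF THEOREM 1.2. By Lemma 2.1, uncountably many levels are not tame. Apply Lemma 2.3 with $a=0$, $b=1$ and $\sigma_p=\pi_p$. It shows that $\pi_p$ is discontinuous.

So for some $D$, some $u,v\in W(D)$ and some $q<1$, the merging level of $u$ and $v$ in $Z[D]$ equals $q$ with positive probability. Intersect this event with the independent event that the finitely many edges leaving $D$ have labels above $q$. On the intersection, $\mu(u,v)=q$. Finally, $p_u=1$ because $Z$ has infinitely many ends. □

For Theorem 1.1 we need the levels that are not tame to be small.

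LEMMA 2.4. *Let $b>0$, and let $Z$ be the Cayley graph of the free group of rank $2$ generated by all nontrivial words of length at most $2m$. If $m$ is large, then every level $p\ge b$ is tame, and uncountably many levels are not.*

PROOF. The second statement follows from Lemma 2.1, as $\rho(Z)\to0$.

The ball $B(v)$ of radius $m$ around $v$ is a clique of $Z$ with $N=2\cdot3^m-1$ vertices. Call $v$ *good* if the open edges of this clique connect it. At a level $p\ge b$, the probability that $v$ is bad is at most $\eta=N^2(1-b^2)^{N-2}$. Vertices at distance more than $2m$ are bad independently. For large $m$ we have $3^{2m+1}\eta<1$, so almost surely $T$ has no infinite path of bad vertices.

Let $C$ be the cluster of $x$, and let $y\notin C$. There is a finite subtree $R$ of $T$, containing $x$ and $y$, all of whose outside $T$-neighbors $v$ are good. Let $D_v$ be the component of $T\setminus R$ containing $v$. Let $X$ be the union of $C\cap R$ and of those $D_v$ for which $v\in C$.

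Each $B(v)$ is contained in $C$ or disjoint from it. Moreover, a vertex of $B(v)$ that lies in $D_{v'}$ also lies in $B(v')$. So $X$ agrees with $C$ on $R$ and on all these balls.

An edge with an endpoint in $D_v\setminus B(v)$ has its other endpoint in $D_v\cup B(v)$, so it is not in $\partial X$. Hence $\partial X$ is finite and contained in $\partial C$. It separates $x$ from $y$. □

COROLLARY 2.5. *For every $k$ and $b_0\in(0,1)$, there are a Cayley graph $Z\supseteq T$ of the free group of rank $2k$ and tame levels $b_0>b_1>\dots>b_k>0$ such that each interval $(b_i,b_{i-1})$ contains uncountably many levels that are not tame.*

PROOF. Given $b_{i-1}$, take $Z^i$ from Lemma 2.4 with $b=b_{i-1}$. Choose $b_i<b_{i-1}$ so small that $Z^i$ has only finite clusters at level $b_i$. Then every $b_j$ is tame for every $Z^i$, and the levels that are not tame for $Z^i$ lie in $(b_i,b_{i-1})$.

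Let $Z$ be the free product of the $Z^i$. Its blocks are copies of the factors, glued at cut vertices. If two vertices are disconnected in $Z_p$, then the entrance and exit of some block between them are disconnected within that block. A cut of a block is also a cut of $Z$, and a cut of $Z$ restricts to each block. So a level is tame for $Z$ exactly when it is tame for every factor. □

**3. Mergers in acylindrically hyperbolic groups.** We now prove Theorem 1.1.

The plan is to place the graph of Corollary 2.5 on the cosets of a free subgroup $H$ of $\Gamma$. The remaining generators create new connections between vertices of a coset. There are infinitely many of these, so they may move a merger level, and one has to show that they cannot smooth it out. We choose $H$ so that the new connections are very rare. The perturbed model then satisfies (2.1), and so cannot be continuous.

Let $S$ be a finite symmetric generating set of $\Gamma$. For a subgroup $H$, an *$H$-polygon with $j$ sides* is a relation
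$$s_1h_1\cdots s_jh_j=1,\qquad s_i\in S,\quad h_i\in H,$$
in which the $j$ cosets $s_1h_1\cdots s_iH$ are distinct.

The following is due to Dahmani, Guirardel and Osin [4].

LEMMA 3.1. *Let $\Gamma$ be as in Theorem 1.1. There are a free subgroup $E$ with basis $\{\alpha,\beta\}$, a finite symmetric generating set $S$ with $S\cap E=\{\alpha^{\pm1},\beta^{\pm1}\}$, and a constant $K\ge1$ with the following property. Every $E$-polygon $s_1g_1\cdots s_jg_j=1$ satisfies $\sum_i|g_i|_E\le Kj$, where $|\cdot|_E$ is word length in $\alpha,\beta$.*

To locate this in the sources: by [13] and [4, Theorem 2.24], $\Gamma$ has a hyperbolically embedded free subgroup $E$ of rank $2$. The nontrivial $g_i$ are isolated components of a cycle in the relative Cayley graph. The linear bound on their total length is in [4, Section 4] (Lemma 4.11, Proposition 4.14, Theorem 4.24 and Corollary 4.27).

Fix $E$, $S$ and $K$. We need the constant to be small, with $S$ unchanged.

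LEMMA 3.2. *For all $n$ and $L$, there is a free subgroup $H$ of rank $n$, with word length $|\cdot|_H$ for some basis, such that every $H$-polygon with $j$ sides satisfies $\sum_i|h_i|_H\le j/L$.*

PROOF. For a large $J$, let $H$ be generated by
$$w_i=\alpha\beta^{iJ+1}\alpha\beta^{iJ+2}\alpha\cdots\alpha\beta^{iJ+J}\alpha,\qquad 1\le i\le n.$$
In a reduced product of the $w_i^{\pm1}$, only $O(J)$ letters cancel at each junction. So the $w_i$ are a basis, and $|h|_E\ge\frac12J^2|h|_H$.

For a constant $c=c(n)$, every segment of length $cJ$ of such a product contains a subword $(\alpha\beta^t\alpha)^{\pm1}$ with $t\ge1$. No such subword is created by cancellation, and $t$ determines both the generator and the position in it.

Call a move from $x$ to $xh$, with $h\in H\setminus\{1\}$, a *jump* in the coset $xH$. Its length is $|h|_E$, and it traces a geodesic in the tree on $xE$. By the previous paragraph, two jumps in different $H$-cosets have at most $cJ$ edges in common.

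Consider a closed walk made of steps from $S$ and of jumps in distinct $H$-cosets. Suppose it has $u$ steps from $S\cap E$ and $u'$ steps from $S\setminus E$. We claim that the total length $\Lambda$ of its jumps satisfies
$$\Lambda\le2(u+Ku'). \tag{3.1}$$

First let $u'=0$. The walk then runs in a tree, so its edge traversals have a noncrossing pairing, each with a reverse traversal of the same edge. No jump is paired with itself. If there are $t$ jumps, the pairs of jumps that are partly paired with each other form an outerplanar graph, which has at most $2t$ edges. Hence $\Lambda\le u+4tcJ$. Since $\Lambda\ge tJ^2/2$, this gives $\Lambda\le2u$ once $J\ge16c$.

Now we use induction on $u'$. Take a shortest stretch of the walk that leaves an $E$-coset and returns to it. Say it has $l$ steps from $S\setminus E$. It passes through $l-1$ other, distinct, $E$-cosets, with displacements $g_1,\dots,g_{l-1}\in E$. Let $g_l\in E$ lead from its end back to its start. This is an $E$-polygon, so $\sum|g_i|_E\le Kl$.

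Close up the part of the stretch in the $i$th coset with $|g_i|_E$ steps, and apply the case $u'=0$ to it. Replace the whole stretch by $|g_l|_E$ steps, and apply the induction hypothesis to the resulting walk. Adding these inequalities gives (3.1).

An $H$-polygon with $j$ sides is such a walk with $u+u'=j$. Therefore $\sum|h_i|_H\le4Kj/J^2$, which is at most $j/L$ for large $J$. □

PROOF OF THEOREM 1.1. Put $p_0=(10|S|)^{-2}$. Take $Z$ and $b_0>\dots>b_k$ from Corollary 2.5, with $b_0=p_0$. Take an $\varepsilon$ that works in Lemma 2.3 for all $k$ intervals. These choices are now fixed.

Let $L\ge2$ be large, with $(8k)^{1/L}\le2$. Take $H$ of rank $2k$ from Lemma 3.2, and regard $Z$ as a Cayley graph of $H$. Polygons with one side show that $S\cap H=\emptyset$. Let $G$ be the Cayley graph of $\Gamma$ generated by $S$ together with the generators of $Z$. Every coset of $H$ carries a copy of $Z$. The edges coming from $S$ join different cosets, and we call them *outer*. All levels below are at most $p_0$.

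*Step 1: Counting detours.* With $t=\lfloor j/L\rfloor$, the number of $H$-polygons with $j$ sides is at most
$$|S|^j\binom{j+t}{j}(4k)^t\le(4|S|)^j. \tag{3.2}$$

A *detour* from $u\in H$ to $v\in H\setminus\{u\}$ is a sequence of outer edges that leaves $H$ at $u$, passes through distinct other cosets, and returns to $H$ at $v$. Consecutive edges need only meet a common coset. Any path in $G$ from $u$ to $v$ whose inner vertices lie outside $H$, and which has at least one of them, contains a detour with the same first and last edges. A detour *crosses* a finite set $R\subset H$ if the $T$-geodesic from $u$ to $v$ meets $R$.

A detour with $j$ edges gives a polygon with $h_j=v^{-1}u\ne1$. Hence $j\ge L$, and the distance from $u$ to $v$ is at most $j/L$. If the detour crosses $R$, there are at most $|R|(8k)^{j/L}\le|R|2^j$ choices of $u$. Writing $j$ for the number of edges of a detour, (3.2) gives
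$$\sum_{\text{detours crossing }R}j(2p_0)^{j-1}\le|R|\sum_{j\ge L}j(8|S|)^j(2p_0)^{j-1}=:|R|\delta_L. \tag{3.3}$$
Here $\delta_L\to0$ as $L\to\infty$.

For a half-tree $D\subset H$, let $G_D$ be $G$ with the vertices of $H\setminus D$ removed. Let $\sigma_p$ be the state given by connection in $G_D$ at level $p$. We check (2.1) for large $L$.

*Step 2: The recursion almost holds.* Divide $D$ into *parts*, namely its children and the single vertices of $W(D)$. For a part $P$, let $\mathcal C(P)$ be the union of the cosets other than $H$ that can be reached from $P$ by open outer edges, moving freely within cosets and never re-entering $H$. Let $\mathcal E(P)$ consist of the edges inside $P$, the outer edges at $P$, and all edges that touch $\mathcal C(P)$.

The set $\mathcal E(P)$ can be found by exploring only its own edges. So, given this set and the states of its edges, the other edges are independent and are open with probability $p$.

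Take independent percolations $\omega^0$ and $\omega^P$, one for each part, and compute $\mathcal E(P)$ in $\omega^P$. Start from $\omega^0$ and, for each part in turn, overwrite the configuration on $\mathcal E(P)$ by $\omega^P$. Each overwriting preserves the law, so the result $\omega$ is Bernoulli percolation.

Suppose the sets $\mathcal E(P)$ are pairwise disjoint. Then $\omega$ agrees with $\omega^P$ on $\mathcal E(P)$, and with $\omega^0$ on the core edges. An open path that leaves $H$ from a part can return to $D$ only in the same part. Therefore the partition of $W(D)$ in $\omega$ is generated by the core edges of $\omega^0$ and by the partitions that the children have in their own, independent, configurations. The partition so generated has law $\Phi_p\sigma_p$.

If $\mathcal E(P)$ meets $\mathcal E(P')$, there is a detour from $P$ to $P'$ all of whose edges, with at most one exception, are open in $\omega^P$ or in $\omega^{P'}$. This detour crosses $W(D)$. By (3.3),
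$$\|\Phi_p\sigma_p-\sigma_p\|\le\delta_L\max_D|W(D)|,$$
which is at most $\varepsilon$ for large $L$.

*Step 3: The endpoints.* The level $b_i$ is tame for $Z$. So there is a finite set $R\subset D$, independent of $L$, with the following property. With probability at least $1-\varepsilon/2$, any two vertices of $W(D)$ that are disconnected in $Z[D]$ are separated by a closed cut of $Z[D]$ lying in $R$.

An open path of $G_D$ between the two sides of such a cut contains an open detour between them. The $T$-geodesic joining its ends contains an edge of the cut, so the detour crosses $R$. By (3.3), $\|\sigma_{b_i}-\pi_{b_i}\|\le\varepsilon/2+|R|\delta_L$. For large $L$ this is at most $\varepsilon$, for all $i$ and all half-trees. Fix such an $L$.

*Step 4: The mergers.* By Lemma 2.3, $p\mapsto\sigma_p$ is discontinuous on each interval $[b_i,b_{i-1}]$. It is left-continuous. So there are $q_i\in[b_i,b_{i-1})$, a half-tree $D$, and $u,v\in W(D)$ whose merging level in $G_D$ is $q_i$ with positive probability.

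Every detour from $D$ to $H\setminus D$ crosses the root of $D$. By (3.3), almost surely only finitely many of them are open at level $p_0$. Consider their last edges, together with the finitely many edges of $Z$ that leave $D$. None of these edges belongs to $G_D$.

Raise their labels above $p_0$. This does not affect $G_D$, and afterwards no path that is open at level $q_i$ leads from $D$ to $H\setminus D$. Hence $\mu(u,v)=q_i$ in $G$. There are only countably many finite sets of edges, and resampling any fixed one preserves the law. So $\mathbf P[\mu(u,v)=q_i]>0$. We have found $k$ distinct merger levels below $p_0$.

*Step 5: They lie below $p_u$.* Some levels below $p_0$ are not tame for $Z$. So at level $p_0$ every coset almost surely contains an infinite open cluster.

Fix $s\in S$. A simple route of outer edges from $H$ to $sH$ is either the edge from $1$ to $s$, or forms a polygon with that edge. By (3.2), the probability that some such route is open is at most
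$$p_0+\sum_{j\ge2}(4|S|)^jp_0^{\,j-1}<\frac12 .$$
So with positive probability $G_{p_0}$ has two infinite clusters. The infinite cluster is unique at every level above $p_u$ [7], hence $p_u\ge p_0$. By Proposition 1.3, each $q_i$ exceeds $p_c$. The proof is complete. □

REMARK 3.3. In the nonuniqueness phase, infinite clusters merge throughout every interval of levels [8]. Theorem 1.1 shows that they may also merge at single deterministic levels. The generating sets that achieve this are special, and we do not know what happens for a given one. In particular, we could not decide whether every nonamenable Cayley graph with vanishing first $\ell^2$-Betti number has a merger level. The count in Lemma 2.1 suggests that it does, but Lemma 2.3 needs finitely many tests. Amenable graphs have no merger levels, so our method says nothing about the number or the indistinguishability of the trees there.
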